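\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\geta}{\overline{\eta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\ddiv}{div}

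\title[Generic invariance of potentially klt pairs]{Generic invariance of potentially klt pairs holds only up to dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge 3$, we construct a smooth projective family whose geometric generic fiber is not potentially klt, although a Zariski dense set of fibers are potentially klt Mori dream spaces of anticanonical Iitaka dimension $n-1$. We show that no such family exists in dimension two, and that the generic fiber is always potentially log canonical. As an application, the anticanonical minimal models of a bounded family of potentially klt varieties need not be bounded.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Families are defined over $\C$, and individual varieties over an algebraically closed extension of $\C$. A basic step in boundedness arguments is to pass from a Zariski dense set of fibers of a family to its geometric generic fiber. We call a property \emph{generically invariant} if this passage is always valid. Being klt is generically invariant, because it can be read off from a single log resolution. The situation is less clear for conditions that involve all multiples of a divisor at once.

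One such condition was introduced by Choi and Park \cite{CP} to control the singularities that appear in the anticanonical minimal model program. A projective klt variety $X$ with $-K_X$ pseudoeffective is \emph{potentially klt (pklt)} if
\[
\inf_E\{A_X(E)-\sigma_E(-K_X)\}>0.
\]
Here $E$ runs over the prime divisors over $X$, $A_X$ is the log discrepancy, and $\sigma_E$ is Nakayama's asymptotic order of vanishing. By a result of Choi, Jang, Kim and Lee \cite{CJKL}, this is equivalent to
\[
\lct_\sigma(X,-K_X):=\inf_E\frac{A_X(E)}{\sigma_E(-K_X)}>1.
\]

The variety $X$ is of Fano type exactly when it is pklt and $-K_X$ is big \cite{CP}. Being of Fano type is conjectured to be generically invariant; see \cite{CLZ} and \cite[Conjecture 1.1]{Kim}. Kim \cite{Kim} proved this for surfaces, and when the Fano type fibers have constant anticanonical volume. The analogous problem for Mori dream spaces is studied by Lee and Nagaoka \cite{LN}.

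In this paper, we answer the question that remains when bigness is removed from the conjecture: is being pklt generically invariant? The classical source of dense jumping loci, the blow-up of $\PP^2$ at nine points of a smooth cubic, does not decide this. Its anticanonical divisor is always nef, so all these surfaces are pklt. Our main theorem gives a negative answer from dimension three on.

\begin{theorem}\label{thrm:1}
Let $(\Gamma,o)$ be a complex elliptic curve, $T=\Gamma\setminus\{o\}$ and $n\ge 3$. There is a smooth projective family $\cX\to T$ of rational $n$-folds, with a reduced relative simple normal crossing anticanonical divisor, such that the following hold.
\begin{enumerate}[(1), leftmargin=8mm]
\item Let $X$ be the geometric generic fiber, or the fiber over a non-torsion point. Then $X$ contains a prime divisor $Z$ with $\sigma_Z(-K_X)=1$. Thus $\lct_\sigma(X,-K_X)=1$, and $X$ is not pklt.
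\item Let $X$ be the fiber over a point of finite order $k$. Then $X$ is a pklt Mori dream space with $\kappa(X,-K_X)=n-1$, and $(X,\frac1kM)$ is klt for general $M\in|-kK_X|$. If $k\ge 7$, then
\[
\lct_\sigma(X,-K_X)=\frac{k}{k-1}.
\]
\end{enumerate}
\end{theorem}

The theorem does not settle the conjecture for Fano type varieties. It shows that the pklt condition stops passing to the generic fiber as soon as the anticanonical Iitaka dimension drops by one, even when the special fibers keep a klt complement and a finitely generated Cox ring. It also has the following consequence.

\begin{corollary}\label{cor:1}
For every $n\ge3$, there is a bounded set of smooth pklt $n$-folds whose thresholds $\lct_\sigma(X,-K_X)$ do not satisfy the descending chain condition, and whose anticanonical minimal models exist and have unbounded Gorenstein index.
\end{corollary}

The next two theorems show that the example is optimal. We state them for potential triples $(X,\Delta,D)$, in which $-K_X$ is replaced by any pseudoeffective divisor $D$; see Section \ref{sect:prelim}. First, the convergence of the thresholds to $1$ cannot be avoided.

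\begin{theorem}\label{thrm:2}
Let $(\cX,\Delta,D)\to T$ be a family of triples and $c>0$. Suppose that, for a Zariski dense set of closed points $t$, the pair $(X_t,\Delta_t)$ is klt, $D_t$ is pseudoeffective, and $\lct_\sigma(X_t,\Delta_t,D_t)\ge c$. Then the geometric generic fiber has the same three properties. In particular:
\begin{enumerate}[(1), leftmargin=8mm]
\item if a Zariski dense set of fibers is pklt, then the geometric generic fiber is potentially log canonical;
\item the geometric generic fiber is pklt if and only if the hypothesis holds for some $c>1$.
\end{enumerate}
\end{theorem}

Second, the dimension cannot be lowered. The following extends the surface case of the conjecture \cite[Theorem 1.3]{Kim} to pklt triples.

\begin{theorem}\label{thrm:3}
Let $(\cX,\Delta,D)\to T$ be a family of triples of relative dimension at most two. If a Zariski dense set of closed fibers is pklt, then so is the geometric generic fiber.
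\end{theorem}

Let us describe the idea behind Theorem \ref{thrm:1}. We use rational surfaces $S_p$, for $p\in T$, that contain $\Gamma$ as an anticanonical curve together with a fixed cycle $\Theta$ of $(-2)$-curves. If $p$ has order $k$, then $\Theta$ is part of a member of the Halphen pencil $|k\Gamma|$, so $\Gamma-\frac1k\Theta$ is $\Q$-effective. If $p$ is not torsion, then $\Gamma-\tau\Theta$ is not even pseudoeffective for any $\tau>0$. On the bundle $\PP(\OO\oplus\OO(\Theta))$, this jump of a pseudoeffective threshold becomes a jump of $\sigma_Z(-K_X)$ along a section $Z$. Reading asymptotic orders on a split projective bundle from a cone on its base is a technique of Cutkosky \cite{Cut} and Nakayama \cite[Chapter IV]{Nak}. To control all the other valuations, we write down three explicit kinds of members of $|-kK_X|$.

Section \ref{sect:prelim} fixes the terminology. Section \ref{sect:bundles} studies the surfaces $S_p$ and the bundles over them. The main results are proved in Section \ref{sect:proofs}.

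\section{Preliminaries}\label{sect:prelim}

For singularities of pairs, the cone theorem and abundance for surfaces, we refer to \cite{KM}. For Mori dream spaces, we refer to \cite{HK}.

\subsection{Asymptotic order}
Let $Y$ be a smooth projective variety and $E\subset Y$ a prime divisor. For a big $\Q$-divisor $L$, let $\sigma_E(L)$ be the infimum of $\mult_EL'$ over all effective $L'\sim_\Q L$. For a pseudoeffective $L$, set
\[
\sigma_E(L)=\lim_{\varepsilon\to0^+}\sigma_E(L+\varepsilon A),
\]
where $A$ is any ample divisor. For a pseudoeffective $\Q$-Cartier divisor on a normal projective variety $X$ and a prime divisor $E$ over $X$, we define $\sigma_E$ by pulling back to a resolution that contains $E$. See \cite[Chapter III]{Nak}. If $L\sim_\Q L'\ge0$, then $\sigma_E(L)\le\ord_E(L')$.

The following uniform estimate is a standard application of asymptotic multiplier ideals (cf.\ \cite{Hac,Leh}). We write $\mult_E|M|$ for the coefficient of $E$ in the fixed part of $|M|$.

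\begin{lemma}\label{lem:uniform}
Let $n=\dim Y$, let $A$ be a very ample divisor on $Y$, and put $H=K_Y+(n+2)A$. Then $H$ is ample. For every pseudoeffective Cartier divisor $L$ and every $m\ge1$, we have
\[
|mL+H|\ne\varnothing\quad\text{and}\quad \mult_E|mL+H|\le m\,\sigma_E(L).
\]
\end{lemma}

\begin{proof}
The divisor $K_Y+(n+1)A$ is globally generated, so $H$ is ample. The divisor $M=mL+A$ is big. By \cite[Corollary 11.2.13]{Laz}, the sheaf
\[
\OO_Y(K_Y+(n+1)A+M)\otimes\mathcal J(\|M\|)=\OO_Y(mL+H)\otimes\mathcal J(\|M\|)
\]
is globally generated. For all sufficiently large and divisible $q$, we have $\ord_E\mathcal J(\|M\|)=\lfloor\frac1q\mult_E|qM|\rfloor$. Hence $\ord_E\mathcal J(\|M\|)\le\sigma_E(M)\le m\,\sigma_E(L)$.
\end{proof}

\subsection{Triples and their thresholds}
A \emph{pair} $(X,\Delta)$ is a normal variety with an effective $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier. Its log discrepancy function is denoted by $A_{X,\Delta}$.

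\begin{definition}[\cite{CP,CJK}]
A \emph{potential triple} $(X,\Delta,D)$ is a projective pair together with a pseudoeffective $\Q$-Cartier $\Q$-divisor $D$. It is \emph{pklt} (resp.\ \emph{potentially log canonical}) if
\[
\inf_E\{A_{X,\Delta}(E)-\sigma_E(D)\}>0\quad(\text{resp.}\ \ge0),
\]
where $E$ runs over all prime divisors over $X$. If $(X,\Delta)$ is klt, we put
\[
\lct_\sigma(X,\Delta,D)=\inf_E\frac{A_{X,\Delta}(E)}{\sigma_E(D)}\in[0,\infty].
\]
We omit $\Delta$ when it is zero, and call $X$ pklt if $(X,0,-K_X)$ is pklt.
\end{definition}

If $(X,\Delta)$ is klt and $\lct_\sigma(X,\Delta,D)>1$, then the triple is pklt, because $\inf_EA_{X,\Delta}(E)>0$. The converse is given by the next result, which we need only for Theorem \ref{thrm:2} (2).

\begin{theorem}[{\cite[Proposition 4.1]{CJKL}}]\label{thm:perturb}
If $(X,\Delta,D)$ is pklt, then so is $(X,\Delta,(1+\varepsilon)D)$ for all sufficiently small $\varepsilon>0$. In particular, $\lct_\sigma(X,\Delta,D)>1$.
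\end{theorem}

\subsection{Families}\label{subsec:families}
A \emph{family of triples} $(\cX,\Delta,D)\to T$ consists of a pair $(\cX,\Delta)$, a $\Q$-Cartier $\Q$-divisor $D$ on $\cX$, and a surjective projective morphism with connected fibers to a normal variety $T$. After shrinking $T$, every fiber $(X_t,\Delta_t)$ is a pair. We denote the geometric generic point of $T$ by $\geta$.

Let $g\colon Y\to X_{\geta}$ be a log resolution, and let finitely many prime divisors on $Y$ be given. After a dominant \'etale base change, $g$ extends to a fiberwise log resolution $\cY\to\cX$ with $\cY\to T$ smooth and projective. We may assume that the given divisors extend to flat families of distinct prime divisors, with constant log discrepancies and intersection numbers. We call this \emph{spreading out}. The preimage of a Zariski dense subset of $T$ under such a base change is Zariski dense.

\section{Projective bundles over Halphen surfaces}\label{sect:bundles}

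\subsection{The surfaces}
Embed $\Gamma$ in $\PP^2$ as a cubic with a flex at $o$. Blow up $o$, and then blow up seven more times, each time at the point over $o$ of the strict transform of $\Gamma$. Call the resulting surface $S_0$.

Let $C_1,\dots,C_7$ be the strict transforms of the first seven exceptional curves, and let $C_8$ be that of the tangent line at $o$. These are $(-2)$-curves disjoint from the strict transform of $\Gamma$. They form an $E_8$-configuration, in which $C_1,\dots,C_7$ is a chain and $C_8$ meets $C_3$. Its fundamental cycle is
\[
\Theta=2C_1+4C_2+6C_3+5C_4+4C_5+3C_6+2C_7+3C_8.
\]

For $p\in\Gamma\setminus\{o\}$, let $S=S_p$ be the blow-up of $S_0$ at $p$. We keep the names $\Gamma$, $C_i$ and $\Theta$ for the strict transforms on $S$. Then
\[
\Gamma\sim-K_S,\qquad \OO_S(\Gamma)|_\Gamma\cong\OO_\Gamma(9o-8o-p)=\OO_\Gamma(o-p).
\]
Thus $\Gamma$ is nef and $\Gamma^2=0$. Since $\rho(S)=10$, the classes of $\Gamma,C_1,\dots,C_8$ form a basis of $\Gamma^\perp\subset N^1(S)_\Q$. Note that if $p$ has finite order $k$, then $k\ge2$.

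The dichotomy in the next lemma is classical; see \cite[Section 2]{CD} for Halphen pencils. We include a proof since we need the precise curves.

\begin{lemma}\label{lem:curves}\hfill
\begin{enumerate}[(1), leftmargin=8mm]
\item If $p$ is not torsion, then the only irreducible curves orthogonal to $\Gamma$ are $\Gamma,C_1,\dots,C_8$.
\item If $p$ has order $k$, then $|k\Gamma|$ is a base point free pencil defining an elliptic fibration. Its only reducible member is $\Theta+C_0$, where $C_0$ is a further $(-2)$-curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $C$ is another such curve. It is disjoint from $\Gamma$. As $S$ is rational, there are integers $m>0$, $a$ and $a_i$ with $mC\sim a\Gamma+\sum a_iC_i$. Restricting to $\Gamma$ gives $a(o-p)\sim0$, so $a=0$. Now $(\sum a_iC_i)\cdot C_j=mC\cdot C_j\ge0$ for every $j$. Negative definiteness gives $a_i\le0$ for every $i$, which is impossible since $C$ is a nonzero effective divisor.

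(2) Consider the exact sequences
\[
0\to\OO_S((j-1)\Gamma)\to\OO_S(j\Gamma)\to\OO_\Gamma(j(o-p))\to0.
\]
By induction, $h^0(j\Gamma)=1$ and $h^1(j\Gamma)=0$ for $0\le j<k$. Hence $h^0(k\Gamma)=2$, and some section of $k\Gamma$ vanishes nowhere on $\Gamma$. So $|k\Gamma|$ is a base point free pencil. Its members are connected, because a Stein factorization through a map $\PP^1\to\PP^1$ of degree $d$ gives $h^0(k\Gamma)=d+1$. Since $K_S\sim-\Gamma$, the fibration is elliptic and relatively minimal.

The curves $C_1,\dots,C_8$ lie in one fiber. By Kodaira's classification \cite[V.7]{BHPV}, a fiber containing an $E_8$-configuration is a non-multiple fiber of type $\mathrm{II}^*$. It therefore equals $\Theta+C_0$. Its nine components span $\Gamma^\perp$. A component of any other fiber is orthogonal to all of them, so it is numerically proportional to $\Gamma$ and has square zero. Hence all other fibers are irreducible.
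\end{proof}

Define
\[
\tau(p)=\max\{\tau\ge0\mid \Gamma-\tau\Theta\text{ is pseudoeffective}\}.
\]

\begin{lemma}\label{lem:threshold}
The cone $\overline{\NE}(S)\cap\Gamma^\perp$ is generated by $\Gamma,C_1,\dots,C_8$ if $p$ is not torsion, and by $C_0,\dots,C_8$ if $p$ is torsion. Consequently,
\[
\tau(p)=\begin{cases}0&\text{if $p$ is not torsion},\\ 1/k&\text{if $p$ has order $k$}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $P+N$ be the Zariski decomposition of a class in this cone. As $\Gamma$ is nef, it is orthogonal to $P$ and to every component of $N$. By the Hodge index theorem, $P$ is a nonnegative multiple of $\Gamma$. The first assertion now follows from Lemma \ref{lem:curves}.

In both cases the generators are linearly independent. If $p$ is not torsion, then $\Gamma-\tau\Theta$ has negative coordinates for every $\tau>0$. If $p$ has order $k$, then
\[
\Gamma-\tau\Theta\equiv\tfrac1kC_0+\left(\tfrac1k-\tau\right)\Theta.
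\]
This gives the value of $\tau(p)$.
\end{proof}

\begin{lemma}\label{lem:mds}
If $p$ has finite order $k$, then $S$ is a Mori dream space.
\end{lemma}

\begin{proof}
By the cone theorem and Lemma \ref{lem:threshold}, $\overline{\NE}(S)$ is generated by $C_0,\dots,C_8$ and the $(-1)$-curves. A $(-1)$-curve $C$ satisfies $C\cdot C_i\ge0$ and $C\cdot(\Theta+C_0)=k$. So the vector $(C\cdot C_i)_{0\le i\le8}$ takes finitely many values. Two $(-1)$-curves with the same vector differ numerically by some $a\Gamma$, and $(C+a\Gamma)^2=-1+2a$ forces $a=0$. Thus $\overline{\NE}(S)$ is rational polyhedral.

Let $L$ be a nef Cartier divisor. Then $h^2(L)=0$ and $\chi(L)=1+\frac12(L^2+L\cdot\Gamma)>0$, so we may assume that $L$ is effective. Take a smooth $G\in|k\Gamma|$ and a small rational $\varepsilon>0$. The pair $(S,\frac1kG+\varepsilon L)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $\varepsilon L$. By abundance for surfaces, $L$ is semiample. Since $h^1(\OO_S)=0$, the lemma follows.
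\end{proof}

\subsection{The threefolds}
Let
\[
\pi\colon X=X_p=\PP(\OO_S\oplus\OO_S(\Theta))\to S.
\]
The two summands give disjoint sections $Z$ and $Z'$. We label them so that the fiber coordinate $y$ determined by the canonical section of $\OO_S(\Theta)$ satisfies
\begin{equation}\label{eq:y}
\ddiv(y)=Z'-Z-\pi^*\Theta.
\end{equation}
The divisor
\[
B=Z+Z'+\pi^*\Gamma\sim-K_X
\]
is reduced and has simple normal crossings. For integers $a,b\ge0$ and a divisor $M$ on $S$, the decomposition into weight spaces for the fiberwise torus action reads
\begin{equation}\label{eq:weights}
H^0(X,aZ+bZ'+\pi^*M)=\bigoplus_{j=-b}^{a}y^j\cdot H^0(S,M-j\Theta).
\end{equation}
A nonzero section in the $j$-th summand vanishes to order $a-j$ along $Z$.

Suppose that $p$ has order $k$. By \eqref{eq:y} and Lemma \ref{lem:curves}, for every $G\in|k\Gamma|$ the system $|-kK_X|$ contains the divisors
\begin{equation}\label{eq:three}
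\begin{aligned}
B_0(G)&=kZ+kZ'+\pi^*G,\\
B_+&=B_0(\Theta+C_0)+\ddiv(y)=(k-1)Z+(k+1)Z'+\pi^*C_0,\\
B_-(G)&=B_0(G)-k\ddiv(y)=2kZ+\pi^*(k\Theta+G).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:sigma}
For every $p$, we have $\sigma_Z(-K_X)=1-\tau(p)$.
\end{proposition}

\begin{proof}
The inequality $\le$ follows from Lemma \ref{lem:threshold}: use the divisor $B$ if $p$ is not torsion, and $\frac1kB_+$ if $p$ has order $k$.

For the converse, choose an ample divisor $H$ on $S$ such that $A=Z'+\pi^*H$ is ample. For rational $\varepsilon>0$, put
\[
\tau_\varepsilon=\max\{\tau\ge0\mid\Gamma+\varepsilon H-\tau\Theta\text{ is pseudoeffective}\}.
\]
This number is finite. It decreases to $\tau(p)$ as $\varepsilon\to0^+$, because the pseudoeffective cone is closed. If $m\varepsilon\in\Z$, then the $j$-th summand of $H^0(X,m(B+\varepsilon A))$ in \eqref{eq:weights} is zero for $j>m\tau_\varepsilon$. So every section vanishes to order at least $m(1-\tau_\varepsilon)$ along $Z$. Hence $\sigma_Z(B+\varepsilon A)\ge1-\tau_\varepsilon$, and we let $\varepsilon\to0^+$.
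\end{proof}

\begin{proposition}\label{prop:base}
Suppose that $p$ has order $k$. Let $\mathfrak b$ be the base ideal of $|-kK_X|$, and put $\theta_k=\max\{1-\frac1k,\frac67\}$. Then, for every prime divisor $E$ over $X$,
\[
\sigma_E(-K_X)\le\tfrac1k\ord_E(\mathfrak b)\le\theta_k\,A_X(E).
\]
\end{proposition}

\begin{proof}
The first inequality is clear. Let $W$ be the center of $E$ on $X$. Since $|k\Gamma|$ is base point free, we can choose $G\in|k\Gamma|$ with $\ord_E(\pi^*G)=0$. As $Z$ and $Z'$ are disjoint, exactly one of the following three cases occurs.

If $W\not\subset Z\cup Z'$, then $\ord_E(\mathfrak b)\le\ord_E(B_0(G))=0$.

Suppose that $W\subset Z$. The pair $(X,Z+\pi^*C_0)$ is lc and $k\ge2$, so
\[
\ord_E(\mathfrak b)\le\ord_E(B_+)=(k-1)\ord_E(Z)+\ord_E(\pi^*C_0)\le(k-1)A_X(E).
\]

Suppose that $W\subset Z'$. The divisor $Z'+\pi^*\Theta$ has simple normal crossing support, and the coefficients of $\Theta$ are at most $6$. Hence $(X,Z'+\frac16\pi^*\Theta)$ is lc. Using $B_0(G)$ and $B_-(G)$, we obtain
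\begin{align*}
\tfrac1k\ord_E(\mathfrak b)&\le\min\{\ord_E(Z'),\ord_E(\pi^*\Theta)\}\\
&\le\tfrac67\ord_E(Z')+\tfrac17\ord_E(\pi^*\Theta)\le\tfrac67A_X(E).\qedhere
\end{align*}
\end{proof}

\section{Proofs of main results}\label{sect:proofs}

\begin{proof}[Proof of Theorem \ref{thrm:1}]
We treat $n=3$ in the first three steps and pass to higher dimensions in the last one.

\smallskip
\noindent\textbf{Step 1.} We construct the family. The inclusion $T\subset\Gamma\subset S_0$ gives a section of $S_0\times T\to T$. Let $\mathcal S$ be the blow-up along this section. It is smooth and projective over $T$, with fibers $S_p$. The divisor $\Theta\times T$ is disjoint from the center, so we may regard it as a divisor on $\mathcal S$. Put
\[
\cX=\PP\bigl(\OO_{\mathcal S}\oplus\OO_{\mathcal S}(\Theta\times T)\bigr)\to T.
\]
The fibers are the rational threefolds $X_p$. The divisors $B$ form the required relative anticanonical divisor.

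\smallskip
\noindent\textbf{Step 2.} We prove (1). The geometric generic fiber is the threefold $X_p$ over $\overline{\C(T)}$, where $p$ is the tautological point of $\Gamma$. This point is not torsion, since all torsion points are defined over $\C$. In both cases of (1), Lemma \ref{lem:threshold} and Proposition \ref{prop:sigma} therefore give
\[
\sigma_Z(-K_X)=1=A_X(Z).
\]
So $X$ is not pklt and $\lct_\sigma(X,-K_X)\le1$. As $(X,B)$ is lc, we have $\sigma_E(-K_X)\le\ord_E(B)\le A_X(E)$ for every $E$. Hence the threshold equals $1$.

\smallskip
\noindent\textbf{Step 3.} We prove (2). Let $p$ have order $k$. Proposition \ref{prop:base} gives
\[
A_X(E)-\sigma_E(-K_X)\ge(1-\theta_k)A_X(E)\ge1-\theta_k>0
\]
for every $E$, so $X$ is pklt. Together with Proposition \ref{prop:sigma}, it also gives
\[
\frac1{\theta_k}\le\lct_\sigma(X,-K_X)\le\frac{A_X(Z)}{\sigma_Z(-K_X)}=\frac{k}{k-1}.
\]
The two bounds agree for $k\ge7$.

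On a log resolution of $\mathfrak b$, the pullback of a general $M\in|-kK_X|$ is the sum of the divisor defined by $\mathfrak b$ and a general member of a base point free system. Since $\theta_k<1$ and $\frac1k<1$, Proposition \ref{prop:base} and Bertini's theorem show that $(X,\frac1kM)$ is klt.

By \eqref{eq:three}, the ratios of sections of $-kK_X$ include $y$ and a coordinate on the base of the pencil $|k\Gamma|$. These functions are algebraically independent, so $\kappa(X,-K_X)\ge2$. For general $G\in|k\Gamma|$, the function $y$ identifies $\pi^{-1}(G)$ with $G\times\PP^1$. The curves $G\times\{y=c\}$ with $c\ne0,\infty$ are disjoint from $B$ and sweep out a dense subset of $X$. Hence $-K_X$ is not big, and $\kappa(X,-K_X)=2$.

Finally, the Cox ring of $X$ is the polynomial ring over the Cox ring of $S$ in the sections defining $Z$ and $Z'$. By Lemma \ref{lem:mds} it is finitely generated, so $X$ is a Mori dream space.

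\smallskip
\noindent\textbf{Step 4.} For $n>3$, take the family $\cX\times\PP^{n-3}\to T$, and add the toric boundary of $\PP^{n-3}$ to the anticanonical divisor. By the K\"unneth formula, Proposition \ref{prop:sigma} holds for $Z\times\PP^{n-3}$, and the base ideal of $|-kK_{X\times\PP^{n-3}}|$ is the pullback of $\mathfrak b$. The proof of Proposition \ref{prop:base} applies unchanged, because the lc pairs used there remain lc on the product. The Cox ring acquires $n-2$ free variables, and the anticanonical Iitaka dimension increases by $n-3$. So Steps 2 and 3 give all the assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
For each $k\ge7$, take a fiber $X$ over a point of order $k$ in Theorem \ref{thrm:1}. These varieties form a bounded set, and their thresholds $k/(k-1)$ strictly decrease to $1$.

Since $X$ is a Mori dream space and $-K_X$ is effective, it has an anticanonical minimal model. By this we mean a birational contraction $X\dashrightarrow X'$ such that $-K_{X'}$ is $\Q$-Cartier and nef, and
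\[
u^*(-K_X)=w^*(-K_{X'})+R
\]
on a common resolution $u\colon Y\to X$, $w\colon Y\to X'$, with $R$ effective and $w$-exceptional. For any such model, $R$ is the negative part of the $\sigma$-decomposition of $u^*(-K_X)$ by \cite[Lemma III.5.14]{Nak}. Hence
\[
\sigma_E(-K_X)=\mult_ER=A_X(E)-A_{X'}(E)
\]
for every prime divisor $E$ on $Y$. Proposition \ref{prop:sigma} provides a divisor $E$ on $X$ with $\sigma_E(-K_X)=1-\frac1k$, and then $A_{X'}(E)=\frac1k$. So $k$ divides the Cartier index of $K_{X'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:2}]
Let $\Sigma\subset T$ be the given dense set. Fix a prime divisor $E$ over $X_{\geta}$ and a log resolution $g\colon Y\to X_{\geta}$ containing it, and spread them out as in Subsection \ref{subsec:families}. Comparing log discrepancies with a fiber over $\Sigma$ shows that $(X_{\geta},\Delta_{\geta})$ is klt. Let $a$ be the common log discrepancy of $E$ and its specializations $E_t$.

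Choose an integer $r>0$ such that $L=r\,g^*D$ is Cartier on $\cY$. Let $A$ be relatively very ample on $\cY$, and put $H=K_{\cY/T}+(n+2)A$, where $n$ is the relative dimension.

Fix $m\ge1$. The dimension of the space of sections of a line bundle on the fibers is constant over a dense open subset of $T$, and this subset meets $\Sigma$. Hence $|mL_{\geta}+H_{\geta}|\ne\varnothing$ by Lemma \ref{lem:uniform}. As $m$ is arbitrary, $L_{\geta}$ is pseudoeffective.

Let $\mu=\mult_E|mL_{\geta}+H_{\geta}|$. The equality
\[
h^0(Y_t,mL_t+H_t-\mu E_t)=h^0(Y_t,mL_t+H_t)
\]
holds at $\geta$. So it holds over a dense open subset, and in particular at some $t\in\Sigma$. For this $t$, Lemma \ref{lem:uniform} gives
\[
\sigma_E\left(L_{\geta}+\tfrac1mH_{\geta}\right)\le\frac\mu m\le\frac1m\mult_{E_t}|mL_t+H_t|\le\sigma_{E_t}(L_t)\le\frac{ra}{c}.
\]
The point $t$ depends on $m$, but the last bound does not. Letting $m\to\infty$, we get $\sigma_E(D_{\geta})\le a/c$. Since $E$ was arbitrary, $\lct_\sigma(X_{\geta},\Delta_{\geta},D_{\geta})\ge c$.

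Assertion (1) is the case $c=1$, and the ``if'' part of (2) is the case $c>1$. Conversely, suppose that the geometric generic fiber is pklt. Its threshold is greater than $1$ by Theorem \ref{thm:perturb}. The family is defined over a countable algebraically closed subfield of $\C$. Therefore a very general closed fiber, with its divisors, is obtained from the geometric generic fiber by a field isomorphism $\overline{\C(T)}\cong\C$. These fibers form a Zariski dense set and have the same threshold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:3}]
By Theorem \ref{thrm:2}, the pair $(X_{\geta},\Delta_{\geta})$ is klt and $D_{\geta}$ is pseudoeffective. On a curve all asymptotic orders vanish, so we may assume that the fibers are surfaces.

Let $g\colon Y\to X_{\geta}$ be a log resolution. Write $K_Y+\Delta_Y=g^*(K_{X_{\geta}}+\Delta_{\geta})$, and let $g^*D_{\geta}=P+N$ be the Zariski decomposition. Zariski decompositions on surfaces are compatible with pullback by blow-ups. So $\sigma_E(D_{\geta})=\ord_E(N)$ for every $E$, and we may assume that $\Supp\Delta_Y\cup\Supp N$ has simple normal crossings. It then suffices to show that all coefficients of $\Delta_Y+N$ are less than $1$.

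Spread out these data, and choose a closed point $t$ with pklt fiber. Let $N_1,\dots,N_s$ be the components of $N_t$. Their intersection matrix is negative definite, and $P_t\cdot N_i=0$ for every $i$. We do not claim that $P_t$ is nef. Let $P'+N'$ be the Zariski decomposition of $g_t^*D_t$, and write
\[
N'-N_t=\sum_{i=1}^sb_iN_i+R,
\]
where $R$ is effective and contains none of the $N_i$. For every $j$, we have
\[
\Bigl(\sum_ib_iN_i\Bigr)\cdot N_j=(P_t-P')\cdot N_j-R\cdot N_j\le0.
\]
Negative definiteness gives $b_i\ge0$ for all $i$, so $N'\ge N_t$. As the fiber over $t$ is pklt, all coefficients of $\Delta_{Y,t}+N'$ are less than $1$. The same is then true of $\Delta_{Y,t}+N_t$, and hence of $\Delta_Y+N$.
\end{proof}

\begin{remark}
Changing the bundle in Section \ref{sect:bundles} cannot produce fibers of Fano type. Images of Fano type varieties are of Fano type \cite{FG}, whereas $-K_{S_p}$ is never big. A counterexample to \cite[Conjecture 1.1]{Kim}, if there is one, therefore requires a different construction.
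\end{remark}

\end{document}
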